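\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\usepackage{geometry}
\begin{document}
\title{\bf The 4D Nonminimal Maxwell-AdS Black Hole and Its Phase Structure to All Orders in the Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct the electrically charged AdS black hole of Einstein--Maxwell theory with a Ricci--Maxwell coupling to all orders in the coupling constant $\lambda$. The spherical field equations reduce exactly to an Einstein--scalar system, which we solve by a polynomial recursion. We prove that the resulting series diverges for almost all parameters, and that it is nevertheless the asymptotic expansion of exact solutions extending from a regular horizon to radii beyond any power of $1/|\lambda|$. The first law is derived to all orders, and the metric, the mass and the critical point are given explicitly through $\lambda^3$. We then classify the phases at every order, in the domain where the expansion parameters are small. At fixed charge there is exactly one critical point. At fixed potential a Van der Waals transition is absent for $\lambda>0$ and connects only metastable states for $\lambda<0$. This corrects the conclusion of an earlier first-order analysis.
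\end{abstract}

\noindent PACS numbers: 04.70.Dy, 04.50.Kd, 04.40.Nr\\

\noindent \textbf{Keywords:} Nonminimal coupling, AdS black holes, Extended phase space, Black hole phase transition

\section{Introduction}\label{intro}

Direct couplings between curvature and the electromagnetic field are among the simplest extensions of Einstein--Maxwell theory. They are generated by vacuum polarization \cite{DH}, they occur in Horndeski's vector--tensor theory \cite{Horn}, and they form a three-parameter family of phenomenological models \cite{BL}. Black holes, where both fields are strong, are a natural place to study their effects.

Charged AdS black holes are well suited to this purpose, because their phases are known precisely at zero coupling. At fixed potential they undergo a Hawking--Page transition \cite{HP,CEJM}. At fixed charge they undergo a transition between small and large black holes \cite{CEJM}. The latter takes the Van der Waals form \cite{KM} when the cosmological constant is treated as a pressure \cite{KRT}.

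Earlier work on the nonminimal problem falls into three groups.
\begin{enumerate}
\item Magnetic solutions of the three-parameter family are known by quadratures \cite{BLZ}. Electric solutions have been obtained beyond perturbation theory for special combinations of couplings \cite{MHS,BBL} and in specially constructed theories \cite{CM}.
\item For general four-derivative couplings, the charged AdS solution and its thermodynamics are known at first order \cite{CJLM}, and criticality has been studied perturbatively in five dimensions \cite{Punia}. Stationarity of the action \cite{RS,ZWX} has been used to reach second order for asymptotically flat black holes \cite{MPL}.
\item The closest work is that of Sadeghi and Rahmani \cite{SR}, who treated the pure Ricci coupling in AdS at first order. They located critical points numerically. They reported Van der Waals behavior in both ensembles, and Hawking--Page behavior at small charge or potential.
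\end{enumerate}

Here we solve the model of Ref.~\cite{SR} to all orders and establish how the series is related to exact solutions. To our knowledge, neither has been done for the electric black hole of this theory. The main step is to use the Wald entropy of the symmetry spheres, instead of their area, to define the radial coordinate. The resulting form of the mass is restrictive enough to fix the phase diagram at every order.

The solution is constructed in Section~\ref{sec2}. Section~\ref{sec3} treats the first law and the canonical ensemble, and Section~\ref{sec4} treats the grand canonical ensemble.

\section{All-Order Solution of the Nonminimal Maxwell-AdS Black Hole}\label{sec2}

The action of Ref.~\cite{SR}, with the overall factor chosen so that Newton's constant is one, is
\begin{equation}\label{action}
I=\frac{1}{8\pi}\int d^4x\sqrt{-g}\left[\frac12(R-2\Lambda)-\frac14F_{\mu\nu}F^{\mu\nu}+2\lambda R^{\mu\nu}F_{\mu\alpha}F_\nu{}^{\alpha}\right].
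\end{equation}
We take $\Lambda=-8\pi P<0$ and charge $Q>0$, and we define
\begin{equation}
\kappa=1-8\lambda\Lambda .
\end{equation}

\subsection{Exact Reduction of the Field Equations}

Let $ds^2=\gamma_{AB}dz^Adz^B+r^2d\Omega^2$ and $F_{AB}=E\,\epsilon_{AB}$, where $\epsilon$ is the volume form of the two-dimensional metric $\gamma$. The symmetry group is compact, so this ansatz may be inserted into the action \cite{Palais}. We have $F_{AC}F_B{}^C=-E^2\gamma_{AB}$ and
\begin{equation}
R=R_\gamma-\frac{4\Box r}{r}+\frac{2[1-(\nabla r)^2]}{r^2},\qquad
\gamma^{AB}R_{AB}=R_\gamma-\frac{2\Box r}{r}.
\end{equation}
We impose $F=dA$ with a multiplier $Q$. Varying $A$ makes $Q$ constant, and $E$ becomes an independent field. With $u=4\lambda E^2$, an integration by parts gives $I=\frac12\int d^2z\sqrt{-\gamma}\,L$, where
\begin{align}
L&=\tfrac12(1-u)r^2R_\gamma+\nabla r\cdot\nabla[(1-u)r]+W,\\
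W&=1-\Lambda r^2+\tfrac12r^2E^2-QE .
\end{align}
Now define
\begin{equation}\label{xphi}
x=r\sqrt{1-u},\qquad \phi=-\tfrac12\ln(1-u).
\end{equation}
Then $r=xe^{\phi}$ and $(1-u)r=xe^{-\phi}$. The mixed derivative terms cancel, and
\begin{align}
L&=\tfrac12x^2R_\gamma+(\nabla x)^2-x^2(\nabla\phi)^2+W,\label{L}\\
W&=1-\Lambda x^2+\frac{\kappa x^2E^2}{2(1-4\lambda E^2)}-QE.\label{W}
\end{align}
This is the spherical Einstein--scalar Lagrangian, with $x$ in the role of the radius. No expansion has been made.

For the static metric
\begin{equation}\label{metric}
ds^2=-N^2f\,dt^2+\frac{dx^2}{f}+\frac{x^2}{1-4\lambda E^2}\,d\Omega^2,
\end{equation}
the Lagrangian density is $N[W-(xf)'-x^2f\phi'^2]$ up to a total derivative. Its field equations are
\begin{equation}\label{eom}
N'=x\phi'^2N,\qquad (xNf)'=NW,\qquad 2(x^2Nf\phi')'=-NW_\phi .
\end{equation}
A prime denotes $d/dx$, and a subscript on $W$ denotes a derivative at fixed $x$. The equation obtained by varying $x$ in \eqref{L} follows from these by the Bianchi identity. Eliminating $N$ gives
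\begin{equation}\label{eom2}
(xf)'=W-x^2f\phi'^2,\qquad 2\left[x^2f\phi''+x(f+W)\phi'\right]+W_\phi=0 .
\end{equation}

\subsection{Recursion and Explicit Solution}

Let the horizon be at $x=x_h$. We introduce three parameters of order $\lambda$,
\begin{equation}\label{abc}
a=\frac{4\lambda Q^2}{\kappa^2x_h^4},\qquad b=\frac{\lambda}{\kappa x_h^2},\qquad c=\frac{\lambda\Lambda}{\kappa},
\end{equation}
and note that $\kappa^{-1}=1+8c$. Put $\xi=x/x_h$, $E=Qe/(\kappa x_h^2)$, $\hat f=bf$ and $\hat W=bW$. With a dot for $d/d\xi$, Eqs.~\eqref{eom2} and the condition $f(x_h)=0$ become
\begin{align}
\hat W&=b-c\xi^2+\frac a4\left[\frac{\xi^2e^2}{2(1-ae^2)}-e\right],\qquad \phi=-\tfrac12\ln(1-ae^2),\label{rec1}\\
\xi\hat f&=\int_1^\xi\left(\hat W-\xi^2\hat f\dot\phi^2\right)d\xi,\label{rec2}\\
\xi^2e&=(1-ae^2)^2-8e(1-ae^2)\left[\xi^2\hat f\ddot\phi+\xi(\hat f+\hat W)\dot\phi\right].\label{rec3}
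\end{align}

Let $e_n$, $\hat f_n$ and $\phi_n$ be the parts of total degree $n$ in $(a,b,c)$. Then $e_0=\xi^{-2}$ and $\hat f_0=0$. At degree $n$, the right-hand sides of \eqref{rec2} and \eqref{rec3} involve $e$ and $\hat f$ only at lower degree. These equations are therefore an explicit recursion.

We claim that $e_n$ contains only powers $\xi^{-k}$ with $2\le k\le4n+2$, and $\hat f_n$ only powers with $-2\le k\le 4n-2$. Suppose that this holds below degree $n$. Then $\phi_j$ has $4\le k\le4j$ for $j\le n$. Apart from $b-c\xi^2$, the integrand in \eqref{rec2} has $2\le k\le4n-2$ at degree $n$. It contains no $\xi^{-1}$ term, so no logarithm appears and the claim holds for $\hat f_n$. The right-hand side of \eqref{rec3} has $4\le k\le4n$, which gives the claim for $e_n$.

Finally, we set
\begin{equation}\label{N}
N=\exp\left(-\int_x^\infty x\phi'^2dx\right).
\end{equation}
\emph{Thus, for given $x_h$ and $Q$, there is exactly one formal series solution that reduces to Reissner--Nordstr\"om-AdS at $\lambda=0$ and has $N(\infty)=1$. At every order it is a Laurent polynomial in $x$, regular at the horizon and asymptotically AdS.}

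The first three orders follow with little work. Let $\alpha=4\lambda Q^2/(\kappa^2x^4)$, so that $a=\alpha(x_h)$, and let $E_*$ solve $W_E=0$. This condition gives $u_*=\alpha(1-u_*)^4$, so $u_*=\alpha-4\alpha^2+22\alpha^3+\cdots$ and
\begin{equation}
E_*=\frac{Q}{\kappa x^2}(1-u_*)^2=\frac{Q}{\kappa x^2}\left(1-2\alpha+9\alpha^2-52\alpha^3+\cdots\right).
\end{equation}
Equation \eqref{rec3} gives
\begin{equation}\label{E}
E=\frac{Q}{\kappa x^2}\left[1-2\alpha+9\alpha^2+\frac{16\lambda\alpha}{\kappa x^2}(W-4f)\right]+O(\lambda^3),
\end{equation}
where $W$ and $f$ may be evaluated at $\lambda=0$. Since $E-E_*=O(\lambda^2)$ and $W$ is stationary at $E_*$, we have $W=W(E_*)+O(\lambda^4)$. Integrating $\partial_QW(E_*)=-E_*$ yields
\begin{equation}
W=1-\Lambda x^2-\frac{Q^2}{2\kappa x^2}\left(1-\alpha+3\alpha^2-13\alpha^3\right)+O(\lambda^4).
\end{equation}
Also $\phi=\frac12\alpha-\frac74\alpha^2+O(\lambda^3)$, so $x^2\phi'^2=4\alpha^2-56\alpha^3+O(\lambda^4)$. Up to $O(\lambda^4)$ we therefore find
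\begin{align}
N&=1-\tfrac12\alpha^2+\tfrac{14}{3}\alpha^3,\\
NW&=(1-\Lambda x^2)\left(1-\tfrac12\alpha^2+\tfrac{14}{3}\alpha^3\right)-\frac{Q^2}{2\kappa x^2}\left(1-\alpha+\tfrac52\alpha^2-\tfrac{47}{6}\alpha^3\right).\label{NW}
\end{align}
One more integration gives $xNf=2\mu(x)-2\mu(x_h)+O(\lambda^4)$, where
\begin{align}\label{mu}
\mu(x)={}&\frac x2\left(1+\frac{\alpha^2}{14}-\frac{14\alpha^3}{33}\right)-\frac{\Lambda x^3}{6}\left(1+\frac{3\alpha^2}{10}-\frac{14\alpha^3}{9}\right)\nonumber\\
&+\frac{Q^2}{4\kappa x}\left(1-\frac\alpha5+\frac{5\alpha^2}{18}-\frac{47\alpha^3}{78}\right).
\end{align}
These formulas determine the metric \eqref{metric} through $\lambda^3$.

To compare with Ref.~\cite{SR}, we use $r=x+2\lambda Q^2/x^3+O(\lambda^2)$. The redshift function and the electric field agree with those found there. The coefficient of $\lambda$ in $g^{rr}=fr'^2$, at fixed mass $M$, is
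\begin{equation}
-\frac{12Q^2}{r^4}+\frac{20MQ^2}{r^5}-\frac{22Q^4}{5r^6}+\frac{28\Lambda Q^2}{3r^2}.
\end{equation}
Ref.~\cite{SR} has $23/5$ and $16/3$ in the last two terms. In the notation of that paper, its integrand for $f_1$ contains $-\frac12u^2h_0'h_1'$, whereas its $tt$ equation requires $-u^2h_0'h_1'$. With this factor restored, the two results coincide.

\subsection{Exact Solutions with This Expansion}\label{exact}

In \eqref{rec3} the highest derivative is multiplied by $\lambda^2$. The perturbation is singular, so the existence of actual solutions needs a proof. We use an energy estimate, a tool applied to scalar effective theories in Ref.~\cite{RW}.

Set $x_h=1$ and assume that the unperturbed black hole is nonextremal, that is, $1-\Lambda-Q^2/2>0$. We prove the following.

\emph{For small $\lambda\ne0$ there is a family of exact solutions of \eqref{eom} with a regular horizon at $x=1$ and with the following property. For every $n$ and every $\nu>0$, once $|\lambda|$ is small enough, the solution exists on $1\le x\le|\lambda|^{-\nu}$. On this interval $x^2E$, $xf$ and $N$ differ from their order-$\lambda^n$ truncations by $O(\lambda^{n+1})$, uniformly in $x$.}

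Put $y=\phi/(2\lambda)=E^2+O(\lambda)$. Equations \eqref{eom2} read
\begin{equation}\label{yeq}
(xf)'=W-4\lambda^2x^2fy'^2,\qquad 8\lambda^2\left[x^2fy''+x(f+W)y'\right]+W_y=0 .
\end{equation}
The function $x^2(W-1+\Lambda x^2)$ is analytic in $(\lambda,1/x,x^4y)$ near $\{0\}\times[0,1]\times\{Q^2\}$. In this region
\begin{equation}\label{Wb}
W\ge k_0x^2,\qquad \partial_y^jW=O(x^{4j-2})\quad(j\ge1),
\end{equation}
for some $k_0>0$. The first bound follows from nonextremality and $\Lambda<0$.

By Borel's lemma, we can choose $y(1)$ and $N(1)$ to be functions of $\lambda$ whose asymptotic expansions are the formal series. With $f(1)=0$, Eqs.~\eqref{eom} become
\begin{equation}
xy'=-\frac{\int_1^xNW_y\,dx}{8\lambda^2\int_1^xNW\,dx},\qquad N'=4\lambda^2xy'^2N,\qquad xNf=\int_1^xNW\,dx.
\end{equation}
Because $W(1)>0$, the quotient is Lipschitz in $(y,N)$ in the supremum norm. Picard iteration on a small complex disc about $x=1$ thus gives an analytic solution, with $f'(1)=W(1)>0$.

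Let $\bar y$ and $\bar f$ be the formal series truncated at order $\lambda^m$, and let $\bar W=W(x,\bar y)$. By the analyticity above, they solve \eqref{yeq} with errors at most $C_m|\lambda|^{m+1}x^2$. Moreover $\bar y^{(j)}=O(x^{-4-j})$ for $j\le2$, and
\begin{equation}
\omega\equiv W_{yy}(x,\bar y)=\frac{x^6}{4Q^2}[1+O(\lambda)],\qquad |\omega'|\le \frac{C\omega}{x}.
\end{equation}
Constants written $C$ are independent of $m$, provided $|\lambda|$ is below an $m$-dependent threshold. This is possible because $x^4\bar y$ and $\bar f/x^2$ are polynomials in $(\lambda,1/x)$ whose values at $\lambda=0$ do not depend on $m$.

Define
\begin{equation}
w=y-\bar y,\qquad v=x(f-\bar f),\qquad Z=4\lambda^2x^2fw'^2+\tfrac12\omega w^2+v^2 .
\end{equation}
Initially $Z(1)=O(\lambda^{2m+2})$. Consider the largest interval, starting at $x=1$, on which $Z\le\lambda^2x^{-6}$ and $f\ge0$. There $|w|\le Cx^{-3}\sqrt Z$, so \eqref{Wb} applies and $|W-\bar W|\le C\sqrt Z/x$. Also $f\le Cx^2$, and $f>0$ for $x>1$ because $W>0$. Subtracting the equations for the truncation from \eqref{yeq} gives
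\begin{align}
s&\equiv8\lambda^2\left[x^2fw''+x(f+W)w'\right]+\omega w\nonumber\\
&=-8\lambda^2\left[xv\bar y''+\big(v+x(W-\bar W)\big)\bar y'\right]+O(x^{10}w^2)+O_m(\lambda^{m+1}x^2),\\
v'&=W-\bar W-4\lambda^2\left[xv\bar y'^2+x^2f(2\bar y'+w')w'\right]+O_m(\lambda^{m+1}x^2).
\end{align}
Using $\sqrt Z\le|\lambda|x^{-3}$ in the quadratic terms, we obtain
\begin{equation}\label{sb}
|s|\le C|\lambda|x\sqrt Z+C_m|\lambda|^{m+1}x^2,\qquad
|v'|\le \frac{C\sqrt Z}{x}+C_m|\lambda|^{m+1}x^2 .
\end{equation}

The first equation in \eqref{yeq} implies $(x^2f)'\le x(f+W)$. Hence
\begin{equation}
Z'\le-4\lambda^2x(f+W)w'^2+sw'+\tfrac12\omega'w^2+2vv' .
\end{equation}
The first term is at most $-4k_0\lambda^2x^3w'^2$, even at the horizon. We combine it with $sw'\le3k_0\lambda^2x^3w'^2+s^2/(12k_0\lambda^2x^3)$ and with \eqref{sb} to get
\begin{equation}
Z'+k_0\lambda^2x^3w'^2\le\frac{C}{x}Z+C_m\lambda^{2m}x^5 .
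\end{equation}
We may assume $C\ge7$. Gr\"onwall's inequality then gives
\begin{equation}\label{gron}
Z+\lambda^2\int_1^xx^3w'^2dx\le C_m\lambda^{2m}x^{C}.
\end{equation}

If $2m-2>\nu(C+6)$, this bound is strictly smaller than $\lambda^2x^{-6}$ for $x\le|\lambda|^{-\nu}$ and small $|\lambda|$. The solution therefore continues over that whole interval. Since $C$ does not depend on $m$, the right-hand side of \eqref{gron} can be made smaller than any prescribed power of $\lambda$ there. This proves the statement for $E$ and $f$. For $N$ it follows from $(\ln N)'=4\lambda^2xy'^2$, the integral in \eqref{gron} and the Cauchy--Schwarz inequality.

In particular, the quantity $\frac12(x-\Lambda x^3/3-xf)$, evaluated on the exact solution at $x=|\lambda|^{-n-1}$, reproduces the mass of the formal solution through order $\lambda^n$.

The positive sign of $\omega$ also means that $\phi$ is tachyonic, with squared mass $-1/(32\lambda^2E^2)$ at leading order. For $|\lambda|E^2\ll1$ this scale lies far above the cutoff $1/|\lambda|$. We therefore read \eqref{action} as an effective theory, and stability below always means thermodynamic stability.

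\subsection{Divergence of the Series}

The asymptotic statement above cannot be strengthened to convergence. A similar failure of convergence is known in Einsteinian cubic gravity \cite{Cano}.

Set $c=0$ and multiply the equations for $\hat W$ and $\hat f$ by $a$. The recursion for $e$ and $a\hat f$ then contains only nonnegative powers of $a$ and $\beta=ab$. The part of $e$ that depends on $\beta$ alone is obtained by putting $a=0$ at fixed $\beta$. It obeys
\begin{equation}
\xi^2e=1-4\beta\,e\,\partial_\xi\left[(\xi^2-\xi)\,\partial_\xi e^2\right].
\end{equation}
At order $\beta^k$, the highest inverse power of $\xi$ is $\ell_k\xi^{-7k-2}$, where $\ell_0=1$ and
\begin{equation}
\ell_{k+1}=4\sum_{h+i+j=k}(7i+7j+4)^2\,\ell_h\ell_i\ell_j\ \ge\ 4(7k+4)^2\ell_k .
\end{equation}
Hence $\ell_k\ge(k!)^2$.

Now let $\Lambda$ be arbitrary and $x_h=1$. The coefficient of $\lambda^n$ in $e$ is a polynomial $p_n(1/\xi,Q^2,\Lambda)$ of degree at most $5n+2$. We have just shown that $p_{2k}$ has a coefficient of size at least $(k!)^2$.

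Suppose that the radius of convergence were positive on a set of positive measure. Then $|p_n|\le C^n$ for $n\ge1$ on a subset $\Sigma$ of positive measure in some box $B$. The Brudnyi--Ganzburg inequality \cite{BG} states that a polynomial $p$ of degree $d$ in three variables satisfies
\begin{equation}
\sup_B|p|\le\left(12|B|/|\Sigma|\right)^{d}\sup_\Sigma|p| .
\end{equation}
The coefficients of $p$ are in turn bounded by $C_B^{\,d}\sup_B|p|$. All coefficients of $p_n$ would then grow at most exponentially, which is a contradiction. \emph{The series for the electric field thus has zero radius of convergence for almost every $(x,Q,\Lambda)$.}

\section{Critical Behavior and Phase Transitions to All Orders}\label{sec3}

The Wald entropy \cite{Wald} is read from the coefficient of $R_\gamma$ in \eqref{L}. The temperature $Nf'/4\pi$ follows from \eqref{eom}. Without approximation,
\begin{equation}\label{ST}
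S=\pi x_h^2=\pi r_h^2\left(1-4\lambda E_h^2\right),\qquad T=\frac{N_hW_h}{4\pi x_h}.
\end{equation}
At large radius $-g_{tt}=1-\Lambda r^2/3-2M/r+O(r^{-2})$. Integrating the second equation in \eqref{eom} gives the mass, or enthalpy,
\begin{equation}\label{Mfun}
2M=x_h-\frac{\Lambda x_h^3}{3}-\int_{x_h}^\infty\left(NW-1+\Lambda x^2\right)dx .
\end{equation}

We use this as a mass functional, as Heusler and Straumann did for minimally coupled matter \cite{HS}. With $N$ given by \eqref{N}, it depends only on the profile $\phi(x)$. We have $\delta\ln N=-2\int_x^\infty x\phi'\delta\phi'dx$. Exchanging the order of integration and using $\int_{x_h}^xNW\,dx=xNf$, we find
\begin{align}
-2\,\delta M&=\int_{x_h}^\infty\left(NW_\phi\,\delta\phi-2x^2Nf\phi'\delta\phi'\right)dx\nonumber\\
&=\int_{x_h}^\infty\left[NW_\phi+2(x^2Nf\phi')'\right]\delta\phi\,dx=0 .
\end{align}
The boundary terms vanish because $f(x_h)=0$, $\phi'=O(x^{-5})$ and $\delta\phi=O(x^{-4})$.

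Only the explicit dependence of \eqref{Mfun} on the parameters therefore contributes to $dM$. In particular $2\partial_{x_h}M=N_hW_h$. To all orders,
\begin{equation}
dM=T\,dS+\Phi\,dQ+V\,dP+\Psi\,d\lambda,
\end{equation}
where $\Psi=\partial_\lambda M$ and
\begin{equation}\label{Phi}
\Phi=\frac12\int_{x_h}^\infty NE\,dx,\qquad V=\frac{4\pi}{3}x_h^3-4\pi\int_{x_h}^\infty\left(Nr^2-x^2\right)dx .
\end{equation}
Thus $2\Phi$ is the electrostatic potential difference, the factor two being due to the normalization of $Q$. Dimensional analysis gives the Smarr relation $M=2TS+\Phi Q-2PV+2\lambda\Psi$.

The recursion shows that $bM/x_h$ is a power series in $(a,b,c)$. Modulo $a^2$ we have $N=1$ and $\hat W=b-c\xi^2-a/(8\xi^2)$. Every further term is divisible by $a^2$, so to all orders
\begin{equation}\label{M}
\boxed{\,M=\frac{x_h}{2}+\frac{4\pi}{3}Px_h^3+\frac{Q^2}{4\kappa x_h}\left[1-\frac a5\,\mathcal F(a,b,c)\right],}
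\end{equation}
where $\mathcal F$ is a power series with rational coefficients. From $M=\mu(x_h)+O(\lambda^4)$ we read off
\begin{equation}
\mathcal F=1-\frac{25}{18}a-\frac{20}{7}b+4c+\frac{235}{78}a^2+\frac{560}{33}ab-\frac{560}{27}ac+\cdots,
\end{equation}
where the omitted terms have degree at least three.

The statements about phases below have the following meaning. We truncate $\mathcal F$ at an arbitrary degree. We then work in the \emph{controlled domain} $|a|,|b|,|c|\le\delta$, where $\delta$ is a sufficiently small number that depends only on the truncation. The operator $\theta=x_h\partial_{x_h}$ acts as $\theta a=-4a$, $\theta b=-2b$ and $\theta c=0$. Hence $\mathcal F=1+O(\delta)$ and its $\theta$-derivatives are $O(\delta)$. The factors $1+O(\delta)$ below may all be differentiated in this way.

\subsection{Canonical Ensemble: Critical Point and Stability}

At fixed $Q$ we introduce the reduced variables
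\begin{equation}
\varepsilon=\frac{4\lambda}{27Q^2},\qquad x_h^2=\frac{3Q^2\rho^2}{\kappa},\qquad P=\frac{\kappa p}{48\pi Q^2},\qquad T=\frac{\sqrt\kappa\,\tau}{4\sqrt3\,\pi Q}.
\end{equation}
Then $a=3\varepsilon/\rho^4$, $b=9\varepsilon/(4\rho^2)$, $c=-9\varepsilon p/8$ and $\kappa^{-1}=1-9\varepsilon p$. The phase diagram thus depends on $\lambda$ and $Q$ only through $\varepsilon$. Equation \eqref{M} gives
\begin{equation}\label{Yc}
\rho\tau=1+\frac{p\rho^2}{2}-\frac{1+O(\delta)}{6\rho^2},\qquad
Y\equiv4\pi x_h^2\frac{\partial T}{\partial x_h}=-1+\frac{p\rho^2}{2}+\frac{1+O(\delta)}{2\rho^2}.
\end{equation}
The heat capacity is $C_P=8\pi^2x_h^3T/Y$.

Since $\theta^2Y>0$, the function $Y$ is strictly convex in $\ln\rho$ and has at most two zeros. A zero requires $\rho^2\ge\frac12+O(\delta)$ and $p\le1+O(\delta)$. For small $|\varepsilon|$, the region $\rho^2\ge\frac1{10}$, $0<p\le2$ lies in the controlled domain, and there $\partial_pY=\rho^2/2+O(\varepsilon)>0$. The minimum of $Y$, which equals $-1+\sqrt p\,[1+O(\delta)]$, therefore changes sign at exactly one pressure $p_c$.

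For $p>p_c$ there is a single stable branch. For $p<p_c$ there are stable small and large branches, separated by an unstable one. By \eqref{Yc}, the small branch reaches $T=0$ inside the region, and both turning points have $T>0$. The difference between the small and large Helmholtz free energies has $T$-derivative $S_{\rm large}-S_{\rm small}>0$. It has opposite signs at the two turning temperatures, so it vanishes exactly once. \emph{At every order, for small $|\varepsilon|$ of either sign, there is one first-order line and it ends at one critical point.}

To locate this point, put $z=\varepsilon/\rho^4$, $A=p\rho^2/2$ and $D=1/(6\rho^2)$. Through third order, \eqref{NW} and \eqref{ST} give
\begin{equation}
\rho\tau=(1+A)\left(1-\tfrac92z^2+126z^3\right)-D\left(1-3z+\tfrac{45}{2}z^2-\tfrac{423}{2}z^3\right).
\end{equation}
The conditions $\theta\tau=\theta^2\tau=0$ are linear in $A$ and $D$:
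\begin{align}
&1-\tfrac{81}{2}z^2+1638z^3-A\left(1+\tfrac{63}{2}z^2-1386z^3\right)\nonumber\\
&\hspace{4cm}=D\left(3-21z+\tfrac{495}{2}z^2-\tfrac{6345}{2}z^3\right),\\
&1-\tfrac{729}{2}z^2+21294z^3+A\left(1-\tfrac{441}{2}z^2+15246z^3\right)\nonumber\\
&\hspace{4cm}=D\left(9-147z+\tfrac{5445}{2}z^2-\tfrac{95175}{2}z^3\right).
\end{align}
Their solution is
\begin{equation}
6D=1+14z-317z^2+12392z^3,\qquad 2A=1-7z+220z^2-9826z^3 .
\end{equation}
The relation $z=\varepsilon(6D)^2$ gives $z=\varepsilon+28\varepsilon^2+346\varepsilon^3$. To the same order,
\begin{align}
\rho_c^{-2}&=1+14\varepsilon+75\varepsilon^2-516\varepsilon^3, & p_c&=1+7\varepsilon+\varepsilon^2-633\varepsilon^3,\nonumber\\
\tfrac34\rho_c\tau_c&=1-4\varepsilon+\tfrac{15}{2}\varepsilon^2+96\varepsilon^3, & \kappa_c&=1+9\varepsilon+144\varepsilon^2+1872\varepsilon^3 .
\end{align}
In the physical variables, the critical point is
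\begin{align}
S_c&=3\pi Q^2\left[1-23\varepsilon+184\varepsilon^2-344\varepsilon^3+O(\varepsilon^4)\right],\\
P_c&=\frac{1}{48\pi Q^2}\left[1+16\varepsilon+208\varepsilon^2+2256\varepsilon^3+O(\varepsilon^4)\right],\label{Pc}\\
T_c^2&=\frac{1}{27\pi^2Q^2}\left[1+15\varepsilon+192\varepsilon^2+2132\varepsilon^3+O(\varepsilon^4)\right].
\end{align}

Ref.~\cite{SR} reported a change to Hawking--Page behavior for $Q\lesssim0.15$ at $\lambda=0.001$. Thermal AdS carries no charge, so it is not a competing saddle at fixed $Q\ne0$ \cite{CEJM}. At $Q=0.15$ the three corrections in \eqref{Pc} are about $0.105$, $0.009$ and $0.0006$, which gives no indication that the critical point disappears. What is lost at such charges is control over the cold end of the small branch, where $a\simeq16\lambda/Q^2$ is no longer small.

\section{Grand Canonical Ensemble: Phases and Stability}\label{sec4}

At fixed $\Phi>0$ we need the Legendre transform $U=M-\Phi Q$, taken at fixed entropy. Write $Q=2\kappa\Phi x_h\sigma$ and $\hat a=16\lambda\Phi^2/x_h^2$, so that $a=\hat a\sigma^2$. Equation \eqref{M} gives
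\begin{equation}
U=\frac{x_h}{2}+\frac{4\pi}{3}Px_h^3+\kappa\Phi^2x_h\left[\sigma^2-2\sigma-\frac{\hat a}{5}\sigma^4\mathcal F(\hat a\sigma^2,b,c)\right].
\end{equation}
By the implicit function theorem, the bracket is stationary at $\sigma=1+O(\hat a)$. Its value there is $-1-\frac15\hat a\,\mathcal G(\hat a,b,c)$, where $\mathcal G$ is analytic and $\mathcal G(0)=1$. The controlled domain is now $|\hat a|,|b|,|c|\le\delta$, and $\theta$ is taken at fixed $\Phi$. Define
\begin{equation}
\Delta=1-2\kappa\Phi^2,\qquad K=\tfrac{32}{5}\kappa\lambda\Phi^4 .
\end{equation}
The temperature, the Gibbs free energy $G=U-TS$ and $Y=4\pi x_h^2\,\partial T/\partial x_h$ follow from $U$:
\begin{align}
U&=\frac{\Delta x_h}{2}+\frac{4\pi}{3}Px_h^3-\frac{K}{2x_h}[1+O(\delta)],\\
4\pi T&=\frac{\Delta}{x_h}+8\pi Px_h+\frac{K}{x_h^3}[1+O(\delta)],\label{Tg}\\
G&=\frac{\Delta x_h}{4}-\frac{2\pi}{3}Px_h^3-\frac{3K}{4x_h}[1+O(\delta)],\label{G}\\
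Y&=-\Delta+8\pi Px_h^2-\frac{3K}{x_h^2}[1+O(\delta)].\label{Yg}
\end{align}
All higher orders multiply $K$. They cannot change the sign of its contribution, however small $\Delta$ or $P$ may be. The competing saddle is thermal AdS with a constant gauge potential, which has $G=0$.

\paragraph{Positive coupling.} Here $K>0$, and
\begin{equation}
\theta Y=16\pi Px_h^2+\frac{6K}{x_h^2}[1+O(\delta)]>0 .
\end{equation}
Hence $Y$ has at most one zero, and that zero is simple. There is at most one unstable branch and one stable branch. \emph{For $\lambda>0$, at every order and for all $\Phi$ and $P$, the controlled domain contains no critical point and no Van der Waals transition.}

Ref.~\cite{SR} found such a transition at $\Phi=0.5$. The potential used there is the derivative of the mass at fixed $r_h$. This differs from the derivative at fixed $S$, because $S$ depends on $Q$. Equation \eqref{Phi} gives instead
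\begin{equation}
2\Phi=\frac{Q}{r_h}+\lambda\left(\frac{8\Lambda Q}{r_h}+\frac{2Q^3}{5r_h^5}\right)+O(\lambda^2),
\end{equation}
which is the potential difference of the gauge field found in that same paper. The coefficient of $\lambda/(\pi r_h^3)$ in the temperature is then $2\Phi^2-\frac{12}{5}\Phi^4$, in place of $-2\Phi^2+\frac{32}{5}\Phi^4$. At $\Phi=0.5$ these have opposite signs, and it is the negative sign that produces the extra branch.

\paragraph{Negative coupling.} Now $K<0$, so $\theta^2Y>0$ and $Y$ has at most two zeros. A zero requires $\Delta>0$. At a critical point $Y=\theta Y=0$, which gives
\begin{equation}
8\pi Px_h^2=\frac{3|K|}{x_h^2}[1+O(\delta)],\qquad
\Delta=\frac{6|K|}{x_h^2}[1+O(\delta)]=\frac{12}{5}\kappa\Phi^2|\hat a|\,[1+O(\delta)].
\end{equation}
Controlled critical points therefore occur only for $\Delta=O(\delta)$, that is, for $\Phi^2$ just below $1/2$.

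Conversely, take $\Delta>0$ small and scale $x_h^2\propto|\lambda|/\Delta$ and $P\propto\Delta^2/|\lambda|$. Then $\hat a$, $b$ and $c$ are $O(\Delta)$. The critical conditions become a regular perturbation of those for \eqref{Yc} at $\varepsilon=0$. By the implicit function theorem they have the solution
\begin{equation}
x_c^2=\frac{48|\lambda|}{5\Delta},\qquad P_c=\frac{5\Delta^2}{768\pi|\lambda|},\qquad T_c=\frac{\Delta}{3\pi x_c},
\end{equation}
with relative corrections $O(\Delta)$. Since $x_c^2\gg|\lambda|$, this critical point lies within the effective theory, although it has no counterpart at $\lambda=0$.

The associated transition is never realized in equilibrium. On the small black hole branch $Y>0$, and $Y$ vanishes at a larger radius. Convexity then gives $\theta Y\le0$, which also holds at the critical point. By \eqref{Yg}, this means $\frac{2\pi}{3}Px_h^3\le\frac{|K|}{4x_h}[1+O(\delta)]$. Equation \eqref{G} now yields
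\begin{equation}
G\ge\frac{\Delta x_h}{4}+\frac{|K|}{2x_h}[1+O(\delta)]>0 .
\end{equation}
At coexistence the large black hole has the same $G$ as the small one. \emph{For $\lambda<0$, at every order, thermal AdS has lower free energy at the critical point and along the whole coexistence line in the controlled domain.} A similar metastability was observed in higher-derivative R-charged black holes in Ref.~\cite{Dey}.

\paragraph{The Hawking--Page line.} The transition to thermal AdS occurs at $G=0$, where $T=U/S$. Dropping the relative $O(\delta)$ corrections to $K$, we find on the stable branch
\begin{equation}
x_{HP}^2=\frac{3}{16\pi P}\left(\Delta+\sqrt{\Delta^2-32\pi PK}\right),\qquad
T_{HP}=\frac{1}{\pi x_{HP}}\left(\Delta-\frac{2K}{x_{HP}^2}\right).
\end{equation}
At $\lambda=0$ this line ends at $\Delta=0$. For $\lambda>0$ it ends where the square root vanishes, which is at the minimum of $T$. For $\lambda<0$ it ends where $T_{HP}=0$. To leading order in $|\lambda|P$, the endpoints are
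\begin{equation}
\Delta=16\sqrt{\pi\lambda P/5}\quad(\lambda>0),\qquad
\Delta=-16\sqrt{\pi|\lambda|P/15}\quad(\lambda<0).
\end{equation}
At both points $\hat a$ and $b$ are $O(\sqrt{|\lambda|P})$, so both lie in the controlled domain. The coupling thus moves the end of the Hawking--Page line by an amount of order $\sqrt{|\lambda|}$.

\section{Conclusion}

We have reduced the spherical electric sector of the Ricci-coupled Einstein--Maxwell theory exactly to an Einstein--scalar system. This gave the AdS black hole and its first law to all orders in $\lambda$, with explicit formulas through third order. The series for the electric field diverges for almost all parameters. It is nonetheless asymptotic to exact solutions with a regular horizon.

The all-order form \eqref{M} of the mass determines the phase structure. In the canonical ensemble there is a single Van der Waals critical point, which we have located analytically. In the grand canonical ensemble there is no equilibrium Van der Waals transition for either sign of $\lambda$. The transition is absent for $\lambda>0$ and is preempted by thermal AdS for $\lambda<0$.

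Two limitations remain. First, our exact solutions reach beyond any power of $1/|\lambda|$, but we have not shown that they extend to infinite radius at fixed $\lambda$. The thermodynamic results are accordingly statements about the asymptotic expansion. Second, the classification of phases does not cover black holes whose size is comparable to $\sqrt{|\lambda|}$, where further operators would in general have to be added to the action.

\vspace{1cm}
\noindent {\large {\bf Data Availability}} This work is analytical and has no associated data.

\end{document}
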